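\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Hilbert and Kummer structures]{Arbitrarily many Hilbert and Kummer
structures on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no finite set of Hilbert schemes $S^{[n]}$, $n\ge2$, suffices to
determine every K3 surface $S$, even up to a bounded number of possibilities.
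For any $h$ and $n_0$, we construct $h$ pairwise non-isomorphic projective K3
surfaces whose Hilbert schemes of $n$ points are isomorphic for every
$2\le n\le n_0$. We prove the same for abelian surfaces and their generalized
Kummer varieties. The Picard numbers in which this happens are exactly
$2,\dots,11$ for K3 surfaces and $2,3$ for abelian surfaces. The surfaces can
be chosen to have isomorphic O'Grady manifolds as well.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert scheme $S^{[n]}$ of $n$ points on a complex projective K3 surface
$S$ is a hyperk\"ahler manifold of dimension $2n$. So is the generalized Kummer
variety $K_n(A)$ of an abelian surface $A$, which is the fiber over $0$ of the
summation map $A^{[n+1]}\to A$ (Beauville \cite{Be}). For $n=1$ these
constructions give $S$ itself and the Kummer surface $\Km(A)$.

Shioda \cite{Sh1} asked whether $\Km(A)$ determines $A$. It does not
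\cite{GH}, and Hosono, Lian, Oguiso and Yau \cite{HLOY1} proved that the number
of abelian surfaces with a given Kummer surface is finite but unbounded. In
higher dimension the question reads: \emph{for $n\ge2$, to what extent does
$S^{[n]}$ determine $S$, and $K_n(A)$ determine $A$?}

Weak Fano surfaces and surfaces of general type are determined by any one of
their Hilbert schemes \cite{BOR}; see \cite{BSV,Sa} for further classes of
surfaces. On the other hand, Yoshioka \cite{Yo} found two non-isomorphic K3
surfaces with isomorphic Hilbert squares. For K3 surfaces of Picard number one,
pairs with isomorphic or birational Hilbert schemes are now described by Pell
equations, through the work of Debarre--Macr\`i \cite{DM},
Meachan--Mongardi--Yoshioka \cite{MMY}, Zuffetti \cite{Zu} and Beri--Cattaneo
\cite{BC}.

Let us call an isomorphism class of surfaces $S$ with $S^{[n]}\simeq X$ a
\emph{Hilbert structure} on $X$, and an isomorphism class of surfaces $A$ with
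$K_n(A)\simeq X$ a \emph{Kummer structure}. The structures on $X$ are
Fourier--Mukai partners of each other, so they are finite in number
\cite{BrM}. In the examples just quoted there are at most two. This leaves two
questions. Is the number of structures bounded in terms of $n$? And can one
recover the surface by using several values of $n$ together? We answer both
in the negative.

\begin{thm}\label{thm:main}
Let $h\ge2$ and $n_0\ge2$ be integers.
\begin{enumerate}
\item For each $\rho$ with $2\le\rho\le11$, there are pairwise non-isomorphic
projective K3 surfaces $S_1,\dots,S_h$ of Picard number $\rho$ such that
\[
S_1^{[n]}\simeq\dots\simeq S_h^{[n]}\qquad\text{for all }2\le n\le n_0.
\]
\item For each $\rho\in\{2,3\}$, there are abelian surfaces $A_1,\dots,A_h$ of
Picard number $\rho$, with $A_i$ isomorphic neither to $A_j$ nor to its dual
when $i\ne j$, such that
\[
K_n(A_1)\simeq\dots\simeq K_n(A_h)\qquad\text{for all }2\le n\le n_0.
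\]
\end{enumerate}
\end{thm}

All these isomorphisms are biregular. Both ranges of $\rho$ are optimal, since
in the other Picard numbers there are at most four structures (Proposition
\ref{prop:excluded}). To our knowledge the unboundedness is new even for a
single value of $n$, for example for Hilbert squares.

In Picard number two we obtain more: a positive proportion of all
Fourier--Mukai partners can share their first $n_0-1$ hyperk\"ahler manifolds.
Let $U(m)$ denote the hyperbolic plane with its form multiplied by $m$.

\begin{thm}\label{thm:many}
For each $n_0\ge2$ there are a constant $c>0$ and infinitely many integers $m$
with the following property. There is a K3 surface $S$ with
$\NS(S)\simeq U(m)$ which has fewer than $8m$ Fourier--Mukai partners $S'$, of
which at least $cm$ satisfy $S'^{[n]}\simeq S^{[n]}$ for all $2\le n\le n_0$.
The same holds for abelian surfaces and the varieties $K_n$.
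\end{thm}

The surfaces in both theorems depend on $n_0$. We do not know whether, for
every $n_0$, there is a pair as in Theorem \ref{thm:main} of Picard number one.

In the proofs we replace the class of the Hilbert--Chow divisor by a second
class, obtained from a solution of a Pell equation, and we tell the resulting
structures apart by an action on the discriminant group. This technique is used
by Roulleau and Sarti \cite{RS1,RS2} for configurations of curves on Kummer
surfaces, and in \cite{Zu,BC} for Hilbert schemes in Picard number one. Two
further points are needed here. One must check that no wall of the ample cone
separates the two classes, and one must arrive at the same new surface for all
$n$, although the equation changes with $n$.

Section 2 collects the results we use and describes Fourier--Mukai partners by
lattices. In Section 3 we write down explicit isometries and show that they
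preserve a chamber of the ample cone. The two theorems are proved in Section 4.
Section 5 contains numerical examples, among them $21$ K3 surfaces with the
same Hilbert square and the same Hilbert cube, an application to automorphism
groups, and the case of O'Grady's manifolds.

\section{N\'eron--Severi lattices and Fourier--Mukai partners}

\subsection{Notation and known results}\label{subsec:facts}

We treat the two cases together. For $n\ge2$ we put
\[
\begin{array}{llll}
X_n(S)=S^{[n]}, & k=n-1, & L=U^{3}\oplus E_8(-1)^{2}
 & \text{if $S$ is a K3 surface},\\[2pt]
X_n(S)=K_n(S), & k=n+1, & L=U^{3} & \text{if $S$ is an abelian surface},
\end{array}
\]
so that $H^2(S,\ZZ)\simeq L$. For an even lattice $N$ we write
$\cA_N=N^\vee/N$ for the discriminant group with its quadratic form, and
$\bar f$ for the action on $\cA_N$ of $f\in O(N)$. Two surfaces of the same
kind are \emph{Fourier--Mukai partners} if their transcendental lattices are
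Hodge isometric. An isometry of a lattice of signature $(3,*)$ is
\emph{orientation preserving} if it preserves the orientation of the positive
definite $3$-spaces. We use the following results.

\begin{enumerate}
\item[(F1)] (\cite{Be}.) For the Beauville--Bogomolov form there is an
orthogonal decomposition of Hodge structures
\[
H^2(X_n(S),\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta,\qquad\delta^2=-2k,
\]
where $2\delta$ is the class of the exceptional divisor of the Hilbert--Chow
morphism. The manifold $X_n(S)$ and this decomposition exist in families of K3
surfaces or of two-dimensional tori, projective or not. If $H$ is ample on $S$,
then $H-\varepsilon\delta$ is ample for small $\varepsilon>0$.

\item[(F2)] (\cite{AV1,AV2}.) For each deformation type of hyperk\"ahler
manifolds with $b_2>5$ there is a constant $B_0$ with the following property.
The ample cone of a projective manifold $X$ of that type is a connected
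component of the complement, in the positive cone of $\NS(X)_\RR$, of a
collection of hyperplanes $w^\perp$ with $w\in\NS(X)$ and $-B_0\le w^2<0$. For
Hilbert schemes of K3 surfaces one can take $B_0=2k^2(k+4)$. Indeed, by
\cite[Theorem 12.1]{BM} the classes $w$ can be taken of the form
$2ka-(a,v)v$ in the Mukai lattice, with $v^2=2k$, $a^2\ge-2$ and
$0\le(a,v)\le k$.

\item[(F3)] (\cite[Lemma 9.2]{Ma1}, \cite[Theorem 1.4]{Ma2}.) An orientation
preserving isometry $F$ of $H^2(X_n(S),\ZZ)$ which acts on the discriminant
group $\ZZ/2k$ as multiplication by $\det F$ is a monodromy operator.

\item[(F4)] (Torelli theorem of Verbitsky and Markman,
\cite[Theorem 1.3]{Ma1}.) A parallel transport operator
$H^2(X,\ZZ)\to H^2(X',\ZZ)$ which respects the Hodge structures and takes some
ample class to an ample class is induced by an isomorphism $X\to X'$.

\item[(F5)] (\cite[Chapter 7]{Hu}, \cite{Sh2}.) The moduli space of $L$-marked
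K3 surfaces, respectively two-dimensional tori, has a connected component
$\mathfrak M$ whose period map is onto
$\{[\omega]\in\mathbb P(L_\CC):\omega^2=0,\ (\omega,\bar\omega)>0\}$. The Hodge
isometry class of $H^2(S,\ZZ)$ determines a K3 surface. Two abelian surfaces
have Hodge isometric $H^2$ if and only if they are isomorphic or dual.
\end{enumerate}

\begin{prop}\label{prop:excluded}
Let $S$ have Picard number $\rho$ and let $n\ge2$. If $\rho=1$, then $X_n(S)$
has at most two structures in the K3 case and at most four in the abelian case.
If $S$ is a K3 surface with $\rho\ge12$, or an abelian surface with $\rho=4$,
then $X_n(S)$ has exactly one structure.
\end{prop}

\begin{proof}
Suppose $X_n(S')\simeq X_n(S)$. By (F1), $S'$ is a Fourier--Mukai partner of
$S$. In the last two cases this forces $S'\simeq S$, by
\cite[Proposition 6.2]{Mu} and \cite{SM}. If $\rho=1$, an ample class of $S'$
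is nef but not ample on $X_n(S')$, so it spans one of the two boundary rays of
the nef cone of $X_n(S)$. That ray determines its orthogonal complement
$\ZZ\delta_{S'}$ in $\NS(X_n(S))$, and hence
$H^2(S',\ZZ)=\delta_{S'}^\perp$. We conclude by (F5).
\end{proof}

\subsection{The surfaces $S_\gamma$}\label{subsec:Sgamma}

From now on $2\le\rho\le11$ in the K3 case and $2\le\rho\le3$ in the abelian
case. For an integer $m>2$, let
\[
N=U(m)\oplus\langle-2m\rangle^{\oplus(\rho-2)}.
\]
Let $f_1,f_2$ be a basis of $U(m)$ with $f_1^2=f_2^2=0$ and $(f_1,f_2)=m$. All
products in $N$ are divisible by $m$, and all squares by $2m$. Since $N$ has
signature $(1,\rho-1)$ and $2\rho\le\operatorname{rk}L$, it embeds primitively
in $L$ \cite[Theorem 1.12.4]{Ni}. Fix an embedding and put $T=N^\perp$.

The periods lying in $T_\CC$ form a non-empty open subset of a smooth quadric
of positive dimension. This set is not covered by countably many proper linear
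subspaces. We can therefore fix a period $\omega\in T_\CC$ such that
\begin{equation}\label{eq:general}
\omega^\perp\cap L=N,\qquad
\{f\in O(T): f(\omega)\in\CC\omega\}=\{\pm1\}.
\end{equation}

We obtain Fourier--Mukai partners by changing the gluing of $N$ and $T$, as in
\cite{Og1,HLOY2}. There is an anti-isometry $\varphi\colon\cA_T\to\cA_N$ such
that $L=\{(x,y)\in N^\vee\oplus T^\vee:\bar x=\varphi(\bar y)\}$. For
$\gamma\in O(\cA_N)$ put
\[
L_\gamma=\{(x,y)\in N^\vee\oplus T^\vee:\bar x=\gamma\varphi(\bar y)\}
\subset L_\QQ .
\]
This is an even unimodular lattice in which $N$ and $T$ are primitive, so there
is an isometry $\psi_\gamma\colon L_\gamma\to L$. As $L$ has a summand $U$, the
group $O(L)$ meets all four components of $O(L_\RR)$. Hence we can choose
$\psi_\gamma$ in the identity component of $O(L_\RR)$, with $\psi_{\id}=\id$.

Let $S_\gamma$ be a marked surface in $\mathfrak M$ with period
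$\psi_\gamma(\omega)$. We identify $H^2(S_\gamma,\ZZ)$ with $L_\gamma$ by means
of $\psi_\gamma$. Then $\NS(S_\gamma)=N$, and $S_\gamma$ is projective.

The orientation defined by the real and imaginary parts of the period, followed
by a K\"ahler class, is constant on $\mathfrak M$, and $\psi_\gamma$ preserves
it. So the positive cone $\cP_N\subset N_\RR$ of $S_\gamma$ does not depend on
$\gamma$. Since $N$ has no vector of square $-2$, the cone $\cP_N$ is the ample
cone of every $S_\gamma$. Changing the signs of $f_1,f_2$ if necessary, we
assume $f_1+f_2\in\cP_N$.

For a prime $q$ dividing $m$, the $q$-torsion of $\cA_N$ is $\frac1qN/N$. We
denote by $\det_q(\gamma)\in\mathbb F_q^\times$ the determinant of $\gamma$ on
this vector space.

\begin{lem}\label{lem:distinct}
If $H^2(S_\beta,\ZZ)$ and $H^2(S_\gamma,\ZZ)$ are Hodge isometric, then
$\gamma\beta^{-1}=\bar f$ for some $f\in O(N)$. In particular there is a single
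sign $\epsilon=\pm1$ such that $\det_q(\gamma\beta^{-1})=\epsilon$ for all
primes $q\mid m$.
\end{lem}

\begin{proof}
A Hodge isometry $L_\beta\to L_\gamma$ preserves $N$ and $T$. By
\eqref{eq:general}, after a change of sign it is the identity on $T$. Its
restriction $f$ to $N$ then satisfies $\bar f\beta\varphi=\gamma\varphi$. Take
$\epsilon=\det f$.
\end{proof}

\section{Construction of isometries preserving a chamber}

\subsection{The chamber $\cC_k$}\label{subsec:chamber}

Fix integers $k\ge1$ and $B\ge2k$, and assume $m>B$. Let
\[
M_k=N\oplus\ZZ\delta,\qquad\delta^2=-2k,
\]
and let $\cP$ be the component of $\{x\in(M_k)_\RR:x^2>0\}$ which contains
$\cP_N$. We call \emph{wall} every hyperplane $w^\perp$ with $w\in M_k$ and
$-B\le w^2<0$. The walls are locally finite in $\cP$. A \emph{chamber} is a
connected component of their complement in $\cP$.

The only wall meeting $\cP_N=\cP\cap\delta^\perp$ is $\delta^\perp$. Indeed, let
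$w=x+j\delta$ with $x\in N\setminus\{0\}$ be orthogonal to a point of $\cP_N$.
Then $x^2<0$, and so $w^2\le-2m<-B$. Since $\cP_N$ is connected, there is a
unique chamber $\cC_k$ with the following property:
\begin{equation}\label{eq:chamber}
\text{for }H\in\cP_N,\text{ every $x$ close enough to $H$ with }
(x,\delta)>0\text{ lies in }\cC_k.
\end{equation}

We have $\cA_{M_k}=\cA_N\oplus\ZZ/2k$. Let $\Gamma_k$ be the group of all
$g\in O(M_k)$ such that
\[
g(\cC_k)=\cC_k\qquad\text{and}\qquad
\bar g=\gamma\oplus(\det g)\ \text{ for some }\gamma\in O(\cA_N).
\]
The elements $\gamma$ which occur form a subgroup $G_k\subset O(\cA_N)$. The
purpose of this section is to find elements of $G_k$.

\subsection{A second class of square $-2k$}

For $D\in N$, the class $2kD-z\delta$ has square $-2k$ exactly when
\begin{equation}\label{eq:pell}
z^2-2kD^2=1.
\end{equation}
Suppose that $Q,u,e,t$ are positive integers with
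\begin{equation}\label{eq:data}
m=Qu,\qquad Qe-kut=1.
\end{equation}
Let $(t_1,t_2)$ be $(t,1)$ or $(1,t)$, and let $(e_1,e_2)$ be $(e,1)$ or
$(1,e)$. Put
\[
r=ut,\quad s=Qe,\quad z=s+kr=1+2kr,\quad a=t_1e_1,\quad b=t_2e_2,
\]
\[
D=af_1+bf_2,\qquad\delta'=2kD-z\delta .
\]
The vector $D$ is primitive, because $t$ and $e$ are coprime. We have $s-kr=1$
and $D^2=2mab=2rs$. Hence \eqref{eq:pell} holds and $\delta'^2=-2k$.

Define an endomorphism $g$ of $M_k$ as the identity on
$\langle-2m\rangle^{\oplus(\rho-2)}$ and by
\begin{equation}\label{eq:g}
\begin{aligned}
g(f_1)&=Qe_1^2\,f_1+kut_2^2\,f_2-me_1t_2\,\delta,\\
g(f_2)&=kut_1^2\,f_1+Qe_2^2\,f_2-mt_1e_2\,\delta,\\
g(\delta)&=\delta'.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:isometry}
The map $g$ is an isometry of determinant $-1$ which preserves $\cP$.
\end{lem}

\begin{proof}
From $Qu=m$ we get $g(f_1)^2=g(f_2)^2=0$. Moreover
\begin{align*}
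(g(f_1),g(f_2))&=m(s^2+k^2r^2)-2km^2ab=m(s-kr)^2=m,\\
(g(f_1),\delta')&=2km\,e_1t_2\,(s+kr-z)=0,\\
(g(f_2),\delta')&=2km\,t_1e_2\,(kr+s-z)=0.
\end{align*}
So $g$ is an isometry. Since $(g^{-1}\delta,\delta)=(\delta,g\delta)$, the
coefficient of $\delta$ in $g^{-1}(\delta)$ is $-z$. By Cramer's rule this
coefficient equals $(s^2-k^2r^2)/\det g=z/\det g$. Hence $\det g=-1$. Finally
$(g(f_1+f_2),f_1+f_2)>0$, so $g$ preserves $\cP$.
\end{proof}

\subsection{The classes $\delta$ and $\delta'$ bound the same chamber}

\begin{prop}\label{prop:nowall}
Assume \eqref{eq:data} and
\begin{equation}\label{eq:size}
m>2Bte,\qquad 2ut\ge B.
\end{equation}
Then $g(\cC_k)=\cC_k$.
\end{prop}

\begin{proof}
Let $\Pi$ be the real plane spanned by $D$ and $\delta$. It has signature
$(1,1)$ and contains $\delta'$. The vector $D'=zD-2rs\,\delta\in\Pi$ satisfies
\[
D'^2=2rs,\quad(D,D')>0,\quad(D',\delta')=0,\quad
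(D',\delta)=(D,\delta')=4krs.
\]
So the segment $[D,D']$ lies in $\cP$. Every point $x$ of the open segment
satisfies $(x,\delta)>0$ and $(x,\delta')>0$.

By \eqref{eq:chamber}, the points of the open segment close to $D$ lie in
$\cC_k$. Since $g^{-1}(D')\in\cP\cap\delta^\perp=\cP_N$, those close to $D'$
lie in $g(\cC_k)$. It is therefore enough to prove that no wall meets the open
segment.

Suppose that $(w,x)=0$, with $x$ in the open segment, $w\in M_k$ and
$-B\le w^2<0$. Put $D^*=af_1-bf_2$ and decompose $w$ orthogonally:
\[
w=w_0+\lambda D^*+y,\qquad w_0\in\Pi,\quad\lambda\in\QQ,\quad
y\in\langle-2m\rangle^{\oplus(\rho-2)}.
\]
We have $w_0^2\le0$, because $(w_0,x)=0$. So the three terms have non-positive
squares, and each of these squares is at least $-B$. This forces $y=0$. If
$\lambda\ne0$, then $(w,D^*)$ is a non-zero multiple of $m$, and
\[
(\lambda D^*)^2=\frac{(w,D^*)^2}{-2mab}\le-\frac{m}{2te}<-B,
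\]
which is impossible.

Thus $w\in\Pi\cap M_k=\ZZ D\oplus\ZZ\delta$. As $D=(\delta'+z\delta)/2k$, we can
write $w=\alpha\delta-\beta\delta'$ with $\alpha,\beta\in\frac1{2k}\ZZ$. The
equality $\alpha(x,\delta)=\beta(x,\delta')$ and $w\ne0$ give $\alpha\beta>0$,
hence $\alpha\beta\ge1/(4k^2)$. Using $(\delta,\delta')=2kz$, we obtain
\[
-w^2=2k(\alpha^2+\beta^2)+4kz\,\alpha\beta>\frac zk>2r\ge B.
\]
This is a contradiction.
\end{proof}

\subsection{The action on the discriminant group}

By \eqref{eq:data}, $u$ and $Q$ are coprime. The basis $f_1/m,f_2/m$ identifies
$\cA_{U(m)}$ with $(\ZZ/u)^2\oplus(\ZZ/Q)^2$. We write $(R,R')$ for the
automorphism of $\cA_N$ which acts by the matrix $R$ modulo $u$, by the matrix
$R'$ modulo $Q$, and trivially on the discriminant group of
$\langle-2m\rangle^{\oplus(\rho-2)}$. For a unit $\lambda$, put
\[
\Delta(\lambda)=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
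J(\lambda)=\begin{pmatrix}0&-\lambda\\-\lambda^{-1}&0\end{pmatrix}.
\]
Then $J(\lambda)J(\mu)=\Delta(\lambda/\mu)$ and
$\Delta(\lambda)J(\mu)=J(\lambda\mu)$.

\begin{prop}\label{prop:Gk}
Assume \eqref{eq:data} and \eqref{eq:size}. Then $G_k$ contains
\[
(\Delta(e),J(t)),\qquad(\Delta(e^2),1),\qquad(1,\Delta(t^2)).
\]
If $t$ has odd order modulo $Q$, then $G_k$ also contains $(\Delta(e),J(1))$.
\end{prop}

\begin{proof}
The coefficients of $\delta$ in $g(f_1)$ and $g(f_2)$ are divisible by $m$. So
$\bar g$ preserves $\cA_N$, and acts on $\cA_{U(m)}$ by the matrix
\[
\begin{pmatrix}Qe_1^2&kut_1^2\\ kut_2^2&Qe_2^2\end{pmatrix}.
\]
We have $Qe\equiv1\pmod u$ and $kut\equiv-1\pmod Q$. Hence this matrix is
$\Delta(e_1/e_2)$ modulo $u$ and $J(t_1/t_2)$ modulo $Q$. Next,
$g(\delta/2k)=D-z\delta/2k\equiv-\delta/2k$ modulo $M_k$, and $\det g=-1$.
Together with Proposition \ref{prop:nowall}, this shows that $g\in\Gamma_k$.

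The possible choices of $(e_1,e_2)$ and $(t_1,t_2)$ give the four elements
$(\Delta(e^{\pm1}),J(t^{\pm1}))$ of $G_k$. Both $(\Delta(e^2),1)$ and
$(1,\Delta(t^2))$ are quotients of two of these. If $t^{2j+1}\equiv1\pmod Q$,
then
\[
(1,\Delta(t^2))^j\,(\Delta(e),J(t))=(\Delta(e),J(1)).\qedhere
\]
\end{proof}

The elements $(\Delta(e^2),1)$ and $(\Delta(e),J(1))$ involve neither $k$ nor
$t$. This allows us to treat many values of $k$ at once, by keeping the product
$kt$ fixed.

\begin{cor}\label{cor:common}
Let $K,B,Q,u$ be positive integers with
\[
Q>2K\sqrt B,\qquad u\ge B,\qquad Ku\equiv-1\pmod Q.
\]
Put $m=Qu$ and $e=(1+Ku)/Q$. Then for every divisor $k$ of $K$ with $2k\le B$:
\begin{enumerate}
\item $(\Delta(e^2),1)\in G_k$;
\item if $Q$ is a prime with $Q\equiv-1\pmod{8K}$, then
$(\Delta(e),J(1))\in G_k$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $t=K/k$. Then \eqref{eq:data} holds. So does \eqref{eq:size}, since
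$2Bte\le4BK^2u/Q<Qu$ and $u\ge B$. This proves (1).

In case (2) we have $Q\equiv7\pmod 8$, so $2$ is a square modulo $Q$. For an odd
prime $p\mid K$, quadratic reciprocity gives
$\left(\frac pQ\right)=(-1)^{(p-1)/2}\left(\frac{-1}p\right)=1$. Thus $t$ is a
square modulo $Q$, and its order divides the odd number $(Q-1)/2$.
\end{proof}

\section{Existence of many structures}

\subsection{From isometries to isomorphisms}

By (F1), the N\'eron--Severi lattice of $X_n(S_\gamma)$ is $M_k$ for every
$\gamma$.

\begin{prop}\label{prop:iso}
Suppose that $B$ is at least the constant $B_0$ of {\rm(F2)} for the manifolds
$X_n(S)$. Let $g\in\Gamma_k$ have image $\gamma\in G_k$. Then there is an
isomorphism $X_n(S_{\id})\to X_n(S_\gamma)$ which induces $g$ on the
N\'eron--Severi lattices.
\end{prop}

\begin{proof}
Write $X=X_n(S_{\id})$ and $X'=X_n(S_\gamma)$. For $H\in\cP_N$ and small
$\varepsilon>0$, the class $H-\varepsilon\delta$ is ample on $X$ and on $X'$.
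It lies in $\cC_k$ by \eqref{eq:chamber}. All the hyperplanes in (F2) are
walls, so the whole of $\cC_k$ consists of ample classes, both on $X$ and on
$X'$.

The lattice $L_\gamma\oplus\ZZ\delta$ consists of the pairs
$(x,y)\in M_k^\vee\oplus T^\vee$ with $\bar x=(\gamma\varphi(\bar y),0)$. Since
$\bar g=\gamma\oplus(\det g)$, the map $g\oplus\id_T$ extends to an isometry
\[
\Phi\colon H^2(X,\ZZ)=L\oplus\ZZ\delta\longrightarrow
L_\gamma\oplus\ZZ\delta=H^2(X',\ZZ).
\]
It fixes $\omega$ and preserves $\cC_k$. By (F4), it remains to show that
$\Phi$ is a parallel transport operator.

The marked surfaces $S_\gamma$ and $S_{\id}$ are joined by a path in
$\mathfrak M$. By (F1), the map
$\Psi=\psi_\gamma\oplus\id\colon H^2(X',\ZZ)\to H^2(X,\ZZ)$ is therefore a
parallel transport operator. Consider the isometry $F=\Psi\Phi$ of
$H^2(X,\ZZ)$. The map $\Phi$ fixes $\omega$ and preserves $\cP$, and
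$\psi_\gamma$ lies in the identity component of $O(L_\RR)$. So $F$ is
orientation preserving and $\det F=\det g$. Moreover
$g(\delta/2k)\equiv(\det g)\,\delta/2k$ modulo $M_k$, so $F$ acts on the
discriminant group as multiplication by $\det F$. By (F3), $F$ is a monodromy
operator. Hence $\Phi=\Psi^{-1}F$ is a parallel transport operator.
\end{proof}

For the rest of this section we put $K=(n_0+1)!$. We fix an integer
$B\ge2(n_0+1)$ which is at least the constant $B_0$ for $X_n(S)$, for each
$n\le n_0$.

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

We may assume $h\ge3$. By Dirichlet's theorem there are distinct primes
$q_1,\dots,q_h$ with
\[
q_i\equiv-1\pmod{8K},\qquad q_i>2K\sqrt B.
\]
By the Chinese remainder theorem there is an integer $u_0\ge B$ such that
$m=u_0q_1\cdots q_h$ satisfies
\[
K\,\frac m{q_i}\equiv-1\pmod{q_i}\qquad(1\le i\le h).
\]
We apply Corollary \ref{cor:common}(2) to each of the factorizations $Q=q_i$,
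$u=m/q_i$. We obtain elements $\gamma_1,\dots,\gamma_h\in O(\cA_N)$ which belong
to $G_k$ for every $k\le n_0+1$. By Proposition \ref{prop:iso},
\[
X_n(S_{\gamma_i})\simeq X_n(S_{\id})\qquad(1\le i\le h,\ 2\le n\le n_0).
\]

Since $\det J(1)=-1$ and $\det\Delta(e)=1$, we have $\det_{q_i}(\gamma_i)=-1$
and $\det_{q_l}(\gamma_i)=1$ for $l\ne i$. Given $i\ne j$, choose a third index
$l$. Then
\[
\det\nolimits_{q_i}(\gamma_i\gamma_j^{-1})=-1,\qquad
\det\nolimits_{q_l}(\gamma_i\gamma_j^{-1})=1.
\]
By Lemma \ref{lem:distinct}, $H^2(S_{\gamma_i},\ZZ)$ and
$H^2(S_{\gamma_j},\ZZ)$ are not Hodge isometric. So the two surfaces are not
isomorphic, and in the abelian case they are not dual either, by (F5). \qed

\subsection{Proof of Theorem \ref{thm:many}}\label{subsec:proof2}

Take $\rho=2$. Fix a prime $Q>2K\sqrt B$ and an odd prime $p$ with
$Kp\equiv-1\pmod Q$. Let $u=p^\nu$, where $\nu\equiv1\pmod{Q-1}$ is large, and
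let $m=Qu$. By Corollary \ref{cor:common}(1), the element
$\gamma=(\Delta(e^2),1)$ lies in $G_k$ for all $k\le n_0+1$. Hence
$X_n(S_{\gamma^j})\simeq X_n(S_{\id})$ for all $j$ and all $2\le n\le n_0$.

We have $e\equiv Q^{-1}\pmod u$. Let $p^{\nu_0}$ be the exact power of $p$
dividing $Q^{2(p-1)}-1$. For $\nu\ge\nu_0$, the order of $Q^{2(p-1)}$ modulo $u$
is $p^{\nu-\nu_0}$. So the order of $\gamma$ is at least $cm$, where
$c=1/(Qp^{\nu_0})$ does not depend on $\nu$.

The group $O(U(m))$ has order four, and is generated by $-1$ and the exchange
of $f_1$ and $f_2$. Only its identity element is trivial modulo $Q$. By Lemma
\ref{lem:distinct}, distinct powers of $\gamma$ give non-isomorphic surfaces.

Finally, let $S'$ be any Fourier--Mukai partner of $S_{\id}$. The even lattice
$\NS(S')$ has signature $(1,1)$ and discriminant group $(\ZZ/m)^2$. Its form is
thus $m$ times a unimodular form, which is even because $m$ is odd. So
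$\NS(S')\simeq U(m)$, and $H^2(S',\ZZ)$ is Hodge isometric to $L_\beta$ for some
$\beta\in O(\cA_N)$. Modulo an odd prime power, the isometries of the form $xy$
are the matrices $\Delta(\lambda)$ and $J(\lambda)$. Hence $|O(\cA_N)|<4m$. By
(F5) there are fewer than $8m$ partners. \qed

\section{Examples and complements}

In the first three subsections the surfaces are K3 surfaces with $N=U(m)$.

\subsection{Case $m=55$}

For Hilbert squares we have $k=1$, and we can take $B=10$. The values
$(Q,u,e,t)=(11,5,1,2)$ satisfy \eqref{eq:data} and \eqref{eq:size}. They give
the two classes
\[
\delta'=2(2f_1+f_2)-21\delta\qquad\text{and}\qquad
\delta'=2(f_1+2f_2)-21\delta .
\]
By Proposition \ref{prop:Gk}, $G_1$ contains $(1,\Delta(4))$, which has order
$5$. Only the identity of $O(U(55))$ is trivial modulo $5$. Lemma
\ref{lem:distinct} and Proposition \ref{prop:iso} thus give five pairwise
non-isomorphic K3 surfaces with the same Hilbert square.

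\subsection{Case $m=588$}

For $n=2$ and $n=3$ we can take $B=48$. Let $(Q,u,e)=(49,12,1)$, with $t=4$ for
$k=1$ and $t=2$ for $k=2$. Conditions \eqref{eq:data} and \eqref{eq:size} hold
in both cases. Hence $G_1\cap G_2$ contains $(1,\Delta(16))$. As $16$ has order
$21$ modulo $49$, we get in the same way $21$ pairwise non-isomorphic K3
surfaces with the same Hilbert square and the same Hilbert cube.

\subsection{Automorphism groups}

Answering a question of Wandel, Oguiso \cite{Og2} found a K3 surface with
finite automorphism group whose Hilbert square has infinite automorphism group.
Our surfaces have this property for all $n\le n_0$ at once.

\begin{cor}
For each $n_0\ge2$ there is a projective K3 surface $S$ with $\Aut(S)=\{1\}$
such that $\Aut(S^{[n]})$ is infinite for all $2\le n\le n_0$.
\end{cor}

\begin{proof}
Take $S=S_{\id}$ as in Section \ref{subsec:proof2}, with $\gamma$ of order
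greater than $6$. An automorphism of $S$ acts on $T$ by a sign, and hence on
$\cA_N$ by the same sign. As it preserves $\cP_N$, it fixes or exchanges $f_1$
and $f_2$. So it acts trivially on $N$ and on $T$, and it is the identity.

An element of finite order in $GL_3(\ZZ)$ has order at most $6$. Hence a lift
of $\gamma$ to $\Gamma_k$ has infinite order. A positive power of this lift has
trivial image in $G_k$. By Proposition \ref{prop:iso}, that power is induced by
an automorphism of $S^{[n]}$.
\end{proof}

\subsection{O'Grady's manifolds}

Let $v=(2,0,-2)$ and let $H$ be a $v$-generic polarization on $S$. Let $Z(S)$
be the moduli space of $H$-semistable sheaves with Mukai vector $v$ if $S$ is a
K3 surface, and its Albanese fiber if $S$ is abelian. The blow-up
$Y(S)\to Z(S)$ of the reduced singular locus is a hyperk\"ahler manifold, of
dimension $10$ or $6$, with a prime exceptional divisor $\Sigma$
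\cite{OG1,OG2,LS}. We need the following facts.

\begin{enumerate}
\item[(O1)] (\cite{PR1,PR2}.) The deformation type of $Y(S)$ depends only on
the kind of surface. Pull-back identifies $H^2(Z(S),\ZZ)$ with the Hodge
lattice $v^\perp=H^2(S,\ZZ)\oplus\ZZ\delta$, where $\delta^2=-2$, and
$\operatorname{Pic}Z(S)$ with its $(1,1)$-part. The class $\Sigma$ is
orthogonal to $v^\perp$ and has negative square. The lattice $H^2(Y(S),\ZZ)$ is
generated by $v^\perp$ and $(\delta+\Sigma)/2$ in the K3 case, and by $v^\perp$
and $\Sigma/2$ in the abelian case.
\item[(O2)] (\cite[Theorem 8.1.11]{HL}.) We normalize the sign of this
identification so that $H$ corresponds to its Donaldson class. Then $H$ is a
limit of ample classes of $Z(S)$.
\item[(O3)] (\cite{On,MR}.) Every orientation preserving isometry of
$H^2(Y(S),\ZZ)$ is a monodromy operator.
\end{enumerate}

\begin{thm}
The surfaces in either part of Theorem \ref{thm:main} can be chosen so that
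their O'Grady manifolds are isomorphic as well.
\end{thm}

\begin{proof}
In Section \ref{subsec:proof}, require in addition that $B\ge4B_0$, where $B_0$
is the constant of (F2) for $Y(S)$. Since $\gamma_i\in G_1$, it suffices to show
that $Y(S_{\id})\simeq Y(S_\gamma)$ whenever $\gamma$ is the image of some
$g\in\Gamma_1$.

By (O1) and (O2), for $\beta\in\{\id,\gamma\}$ there is an ample class
$x_\beta\in(M_1)_\RR$ on $Z(S_\beta)$ which is close to a point of $\cP_N$ and
not orthogonal to $\delta$. Statement (O1) is unchanged if $\delta$ is replaced
by $-\delta$. So we may assume $x_\beta\in\cC_1$, by \eqref{eq:chamber}. As
$-\Sigma$ is relatively ample, $x_\beta-\varepsilon\Sigma$ is ample on
$Y(S_\beta)$ for small $\varepsilon>0$.

We have $g(\delta)\equiv\delta$ modulo $2M_1$. Hence the map $\Phi$ from the
proof of Proposition \ref{prop:iso} extends, by $\Sigma\mapsto\Sigma$, to a
Hodge isometry
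\[
\Phi\colon H^2(Y(S_{\id}),\ZZ)\to H^2(Y(S_\gamma),\ZZ).
\]

The segment $I=[g(x_{\id}),x_\gamma]$ lies in the convex set $\cC_1$. Suppose
that $w\in\NS(Y(S_\gamma))$ satisfies $-B_0\le w^2<0$ and is orthogonal to a
point of $I$. Write $w=w_0+\lambda\Sigma$ with $2w_0\in M_1$. If $w_0\ne0$, then
$-B\le(2w_0)^2<0$, and $w_0^\perp$ is a wall meeting $\cC_1$, which is absurd.
So $\Sigma^\perp$ is the only hyperplane of (F2) which can meet $I$. By local
finiteness, $I-\varepsilon\Sigma$ meets none of them for small $\varepsilon>0$.
One of its endpoints is ample, and hence so is the other, which is
$\Phi(x_{\id}-\varepsilon\Sigma)$.

Thus the Hodge isometry $\Phi$ takes an ample class to an ample class, and in
particular it respects the natural orientations. By (O1) and (O3) it is a
parallel transport operator, and (F4) concludes the proof.
\end{proof}

\begin{thebibliography}{HLOY2}
\small
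\bibitem[AV1]{AV1} E. Amerik, M. Verbitsky, \emph{Rational curves on
hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015).
\bibitem[AV2]{AV2} E. Amerik, M. Verbitsky, \emph{Morrison--Kawamata cone
conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 50
(2017).
\bibitem[BSV]{BSV} A. Bansal, S. Sarkar, S. Vats, \emph{Automorphisms of
punctual Hilbert schemes and symmetric powers of varieties}, arXiv:2508.18059.
\bibitem[BM]{BM} A. Bayer, E. Macr\`i, \emph{MMP for moduli of sheaves on K3s
via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math.
198 (2014).
\bibitem[Be]{Be} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la
premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).
\bibitem[BOR]{BOR} P. Belmans, G. Oberdieck, J. V. Rennemo, \emph{Automorphisms
of Hilbert schemes of points on surfaces}, arXiv:1907.07064.
\bibitem[BC]{BC} P. Beri, A. Cattaneo, \emph{On birational transformations of
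Hilbert schemes of points on K3 surfaces}, arXiv:2005.05187.
\bibitem[BrM]{BrM} T. Bridgeland, A. Maciocia, \emph{Complex surfaces with
equivalent derived categories}, Math. Z. 236 (2001).
\bibitem[DM]{DM} O. Debarre, E. Macr\`i, \emph{On the period map for polarized
hyperk\"ahler fourfolds}, Int. Math. Res. Not. (2019).
\bibitem[GH]{GH} V. Gritsenko, K. Hulek, \emph{Minimal Siegel modular
threefolds}, Math. Proc. Cambridge Philos. Soc. 123 (1998).
\bibitem[HLOY1]{HLOY1} S. Hosono, B. Lian, K. Oguiso, S.-T. Yau, \emph{Kummer
structures on a K3 surface: an old question of T. Shioda}, Duke Math. J. 120
(2003).
\bibitem[HLOY2]{HLOY2} S. Hosono, B. Lian, K. Oguiso, S.-T. Yau,
\emph{Fourier--Mukai number of a K3 surface}, CRM Proc. Lecture Notes 38
(2004).
\bibitem[Hu]{Hu} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge
University Press, 2016.
\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of
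sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem[LS]{LS} M. Lehn, C. Sorger, \emph{La singularit\'e de O'Grady},
J. Algebraic Geom. 15 (2006).
\bibitem[Ma1]{Ma1} E. Markman, \emph{A survey of Torelli and monodromy results
for holomorphic-symplectic varieties}, Springer Proc. Math. 8 (2011).
\bibitem[Ma2]{Ma2} E. Markman, \emph{The monodromy of generalized Kummer
varieties and algebraic cycles on their intermediate Jacobians}, J. Eur. Math.
Soc. 25 (2023).
\bibitem[MMY]{MMY} C. Meachan, G. Mongardi, K. Yoshioka, \emph{Derived
equivalent Hilbert schemes of points on K3 surfaces which are not birational},
arXiv:1802.00281.
\bibitem[MR]{MR} G. Mongardi, A. Rapagnetta, \emph{Monodromy and birational
geometry of O'Grady's sixfolds}, J. Math. Pures Appl. 146 (2021).
\bibitem[Mu]{Mu} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces
I}, in: Vector bundles on algebraic varieties (Bombay, 1984), 1987.
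\bibitem[Ni]{Ni} V. Nikulin, \emph{Integral symmetric bilinear forms and some
of their applications}, Math. USSR Izv. 14 (1980).
\bibitem[OG1]{OG1} K. O'Grady, \emph{Desingularized moduli spaces of sheaves on
a K3}, J. Reine Angew. Math. 512 (1999).
\bibitem[OG2]{OG2} K. O'Grady, \emph{A new six-dimensional irreducible
symplectic variety}, J. Algebraic Geom. 12 (2003).
\bibitem[Ogu1]{Og1} K. Oguiso, \emph{K3 surfaces via almost-primes}, Math. Res.
Lett. 9 (2002).
\bibitem[Ogu2]{Og2} K. Oguiso, \emph{A question of Doctor Malte Wandel on
automorphisms of the punctual Hilbert schemes of K3 surfaces}, arXiv:1402.4228.
\bibitem[On]{On} C. Onorati, \emph{On the monodromy group of desingularised
moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. 31 (2022).
\bibitem[PR1]{PR1} A. Perego, A. Rapagnetta, \emph{Deformation of the O'Grady
moduli spaces}, J. Reine Angew. Math. 678 (2013).
\bibitem[PR2]{PR2} A. Perego, A. Rapagnetta, \emph{Factoriality properties of
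moduli spaces of sheaves on abelian and K3 surfaces}, Int. Math. Res. Not.
(2014).
\bibitem[RS1]{RS1} X. Roulleau, A. Sarti, \emph{Construction of Nikulin
configurations on some Kummer surfaces and applications}, Math. Ann. 373
(2019).
\bibitem[RS2]{RS2} X. Roulleau, A. Sarti, \emph{Constructions of Kummer
structures on generalized Kummer surfaces}, arXiv preprint, 2021.
\bibitem[Sa]{Sa} S. Sarkar, \emph{Preservation of big diagonal for
automorphisms of Hilbert schemes}, arXiv:2611.25277.
\bibitem[Sh1]{Sh1} T. Shioda, \emph{Some remarks on abelian varieties}, J. Fac.
Sci. Univ. Tokyo 24 (1977).
\bibitem[Sh2]{Sh2} T. Shioda, \emph{The period map of abelian surfaces},
J. Fac. Sci. Univ. Tokyo 25 (1978).
\bibitem[SM]{SM} T. Shioda, N. Mitani, \emph{Singular abelian surfaces and
binary quadratic forms}, Lecture Notes in Math. 412 (1974).
\bibitem[Yo]{Yo} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian
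surfaces}, Math. Ann. 321 (2001).
\bibitem[Zu]{Zu} R. Zuffetti, \emph{Strongly ambiguous Hilbert squares of
projective K3 surfaces with Picard number one}, arXiv:1807.06936.
\end{thebibliography}

\end{document}
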